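\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GR}{\mathbf{R}}
\newcommand{\cov}{\operatorname{Cov}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\title{An explicit phantom distribution function\\ for strongly mixing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doukhan, Jakubowski and Lang showed that the partial maxima of a stationary $\alpha$-mixing sequence with a continuous marginal law behave asymptotically like those of some i.i.d.\ sequence with a continuous distribution function $G$. We give a short, self-contained proof, in which $G$ is written down as a supremum of $n$-th roots. The only tool is an elementary lemma: a sequence in $[0,1]$ which is multiplicative up to an error $\delta^2$ lies within $\delta$ of a geometric sequence. The proof gives an error bound at every level and for every sample size.

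The same lemma leads to a direct proof of the general criterion for the existence of a continuous phantom distribution function.

\noindent{\em Keywords:} Stationary sequences; Maxima; Phantom distribution function; $\alpha$-mixing; Lack of memory.

\noindent{\em MSC:} 60G70, 60G10, 39B82.
\end{abstract}

\section{Phantom distribution functions and mixing}

Consider a strictly stationary sequence $\{X_j\}$ of real random variables and write
\[
M_n=\max_{1\le j\le n}X_j,\qquad F_n(x)=\P(M_n\le x),\qquad F=F_1,\qquad F_0\equiv 1 .
\]
Following O'Brien \cite{OBr87}, a distribution function $G$ is called a \emph{phantom distribution function} for $\{X_j\}$ if
\begin{equation}\label{phdf}
\sup_{x\in\GR}\big|F_n(x)-G^n(x)\big|\to0,\quad\text{as } n\to\infty .
\end{equation}
O'Brien gave sufficient conditions for such a $G$ to exist, and Jakubowski \cite{Jak91,Jak93} gave necessary and sufficient ones. The main theorem of Doukhan, Jakubowski and Lang \cite[Theorem 4.1]{DJL15} says that a \emph{continuous} $G$ exists whenever $F$ is continuous and $\{X_j\}$ is $\alpha$-mixing, however slowly. The later papers \cite{JT18,JRS21} quote this result, and we know of no other proof of it.

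The proof in \cite{DJL15} has four stages. Levels $v_n$ with $F_n(v_n)=\gamma$ are chosen, and a thinning argument shows that $F(v_n)\to1$. A mixing condition for maxima, $B_\infty(v_n)$, is checked along these levels. Theorem 1.3 of \cite{Jak91} is then invoked to obtain a purely discontinuous phantom distribution function. Finally this function is interpolated, and a bound on its jumps shows that \eqref{phdf} survives the interpolation.

We work instead at one level $x$ at a time. A standard covariance estimate says that $n\mapsto F_n(x)$ is multiplicative up to an error $\delta(x)^2$, which is small at high levels. Let $G(x)\geq 0$ be the least number such that $F_n(x)\le G^n(x)+\delta(x)$ for all $n$. Monotonicity and continuity of $G$ are easily read off from this definition. The point is that the opposite inequality $F_n(x)\ge G^n(x)-\delta(x)$ holds automatically. So there is no need for a sequence of levels, a decomposition into many blocks, an existence criterion or a smoothing step.

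The closest earlier argument is that of Abadi and Saussol \cite[Section 4]{AS11}. For $\alpha$-mixing processes on a countable alphabet they approximate the hitting time of a fixed rare event by an exponential variable, uniformly in time. The idea of fixing the event, and the square-root form of our $\delta$, are already in their work. They use blocks, and their exponential parameter is defined through an integer block length which varies with the event. To reach the present theorem by their method one would still have to make that parameter monotone and continuous in the level.

Section \ref{sect_lemma} contains the lemma which supplies the opposite inequality. In Section \ref{sect_results} we state the theorem on $\alpha$-mixing sequences (Theorem \ref{thm:alpha}) and the general criterion \cite[Theorem 2.3]{DJL15} (Theorem \ref{thm:crit}). Both are proved in Section \ref{sect_proofs}, without using any result of the papers cited. The whole proof of Theorem \ref{thm:alpha} consists of Lemma \ref{lem} and Section \ref{proof:alpha}; it does not depend on Theorem \ref{thm:crit}. We do not revisit the other results of \cite{DJL15}, such as those on weak dependence or on discontinuous marginals.

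\section{Almost multiplicative sequences}\label{sect_lemma}

We write $z_+=\max(z,0)$.

\begin{lemma}\label{lem}
Let $\delta\ge0$ and let $a_1,a_2,\ldots$ be a finite or infinite sequence in $[0,1]$ such that $|a_{p+q}-a_pa_q|\le\delta^2$ whenever $a_{p+q}$ is defined. Then
\[
|a_n-g^n|\le\delta\ \text{ for all } n,\qquad\text{where } g=\sup_n\,(a_n-\delta)_+^{1/n}.
\]
\end{lemma}

\begin{proof}
By definition $0\le g\le1$ and $a_n\le g^n+\delta$ for all $n$. Suppose that $a_n<g^n-\delta$ for some $n$. Then $g>0$, and for $h\in(0,g)$ close enough to $g$ there are indices $n$ and $m$ with
\begin{equation}\label{lowhigh}
a_n<h^n-\delta,\qquad a_m>h^m+\delta
\end{equation}
(the second one by the definition of $g$). Fix such an $h$ and take the least such $n$ and the least such $m$. They are different; let $k=|m-n|$.

If $m>n$, then $k<m$, so $a_k\le h^k+\delta$ and
\[
a_m\le a_na_k+\delta^2\le(h^n-\delta)(h^k+\delta)+\delta^2=h^m+\delta(h^n-h^k)\le h^m+\delta .
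\]
If $n>m$, then $k<n$, so $a_k\ge h^k-\delta\ge h^n-\delta>0$. As $h^m+\delta<a_m\le1$,
\[
a_n\ge a_ma_k-\delta^2\ge(h^m+\delta)(h^k-\delta)-\delta^2=h^n+\delta(h^k-\delta)-\delta(h^m+\delta)\ge h^n-\delta .
\]
Both conclusions contradict \eqref{lowhigh}.
\end{proof}

\begin{remark}
The lemma expresses the stability of the lack-of-memory property, which is a classical subject. Hoang Huu Nhu \cite{Nhu68} proved that a continuously distributed $\zeta\ge0$ is within Kolmogorov distance $2\sqrt\varepsilon$ of an exponential law if $|\P(\zeta\ge s+t\mid\zeta\ge s)-\P(\zeta\ge t)|\le\varepsilon$ for all $s,t\ge 0$; see also Azlarov \cite{Azl72}. Stability under an unconditional error, as in Lemma \ref{lem}, belongs to Johnson's theory of approximately multiplicative functionals \cite{Joh86}. We claim no novelty for stability as such. What we add is the explicit choice of $g$, which is monotone in the data, and the argument above, which is one subtraction step of Euclid's algorithm.
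\end{remark}

\section{Continuous phantom distribution functions for stationary sequences}\label{sect_results}

\subsection{Strongly mixing sequences}

For an integer $r\ge1$ let
\[
\alpha(r)=\sup\big|\P(A\cap B)-\P(A)\P(B)\big|,
\]
where $A\in\sigma(X_1,\ldots,X_p)$, $B\in\sigma(X_{p+r},\ldots,X_{p+r+q})$ and $p,q\ge1$. The sequence is \emph{$\alpha$-mixing} if $\alpha(r)\to0$ as $r\to\infty$. Put
\begin{equation}\label{delta}
\psi(u)=\inf_{r\ge1}\big(\alpha(r)+ru\big),\quad u\ge0,\qquad\qquad\delta(x)=\sqrt{\psi\big(1-F(x)\big)},\quad x\in\GR .
\end{equation}

\begin{theorem}\label{thm:alpha}
Let $\{X_j\}$ be stationary and $\alpha$-mixing, and let $F$ be continuous. Then
\begin{equation}\label{G}
G(x)=\sup_{n\ge1}\big(F_n(x)-\delta(x)\big)_+^{1/n}
\end{equation}
is a continuous phantom distribution function for $\{X_j\}$. Moreover,
\begin{equation}\label{bound}
\big|F_n(x)-G^n(x)\big|\le\delta(x),\qquad n\ge1,\ x\in\GR .
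\end{equation}
\end{theorem}

The existence assertion is \cite[Theorem 4.1]{DJL15}, with the same hypotheses. Formula \eqref{G} and inequality \eqref{bound} come from the proof in Section \ref{proof:alpha}.

\subsection{General stationary sequences}

A distribution function $G$ with right end $G_*=\sup\{x\,;\,G(x)<1\}$ is called \emph{regular} if $G(G_*-)=1$ and $(1-G(x-))/(1-G(x))\to1$ as $x\to G_*-$. Given levels $\{v_n\}$ and $T\in(0,\infty]$, set
\[
\beta_n(T)=\sup_{p,q\ge1,\ p+q\le Tn}\big|F_{p+q}(v_n)-F_p(v_n)F_q(v_n)\big| .
\]
Condition $B_T(v_n)$ of \cite{Jak91,DJL15} is the relation $\beta_n(T)\to0$.

\begin{theorem}[\cite{Jak91,Jak93,DJL15}]\label{thm:crit}
For a stationary sequence, each of the following statements implies the others.
\begin{description}
\item{\em (i)} There is a continuous phantom distribution function.
\item{\em (ii)} There is a regular phantom distribution function.
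\item{\em (iii)} For some $\{v_n\}$ and $\gamma\in(0,1)$, $F_n(v_n)\to\gamma$ and $\beta_n(\infty)\to0$.
\item{\em (iv)} For some $\{v_n\}$ and $\gamma\in(0,1)$, $F_n(v_n)\to\gamma$ and $\beta_n(T)\to0$ for every finite $T$.
\item{\em (v)} For some $\{v_n\}$ and $\gamma\in(0,1)$, $F_{[nt]}(v_n)\to\gamma^t$ for all $t$ in a dense subset of $(0,\infty)$.
\end{description}
If $\{v_n\}$ and $\gamma$ are as in {\em (iii)}, {\em (iv)} or {\em (v)}, then the set $K=\{k\,;\,v_m>v_k\text{ for all }m>k\}$ is infinite, and \eqref{phdf} holds for every distribution function $G$ such that
\begin{equation}\label{nodes}
G(v_k)=\gamma^{1/k},\qquad k\in K .
\end{equation}
\end{theorem}

The explicit functions given in \cite{DJL15} for strictly increasing and for non-decreasing levels satisfy \eqref{nodes}, so the last assertion covers them. The equivalence of (ii)--(v) is quoted there from \cite{Jak91,Jak93}. A complete proof is in Section \ref{proof:crit}.

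\section{Proofs of Theorems \ref{thm:alpha} and \ref{thm:crit}}\label{sect_proofs}

\subsection{Proof of Theorem \ref{thm:alpha}}\label{proof:alpha}

\emph{Inequality \eqref{bound}.} We use the usual device of deleting a short stretch of variables (compare \cite{Loy65} and \cite[Section 5.2]{DJL15}). Fix $x$ and $p,q,r\ge1$, and let
\[
A=\{M_p\le x\},\qquad B=\bigcap_{p<j\le p+q}\{X_j\le x\},\qquad C=\bigcap_{p+r\le j\le p+q}\{X_j\le x\},
\]
an empty intersection being the sure event. Then $B\subset C$ and $\P(C\setminus B)\le r(1-F(x))$. By stationarity,
\[
\big|F_{p+q}(x)-F_p(x)F_q(x)\big|=\big|\cov(\ind_A,\ind_C)-\cov(\ind_A,\ind_{C\setminus B})\big|\le\alpha(r)+r\big(1-F(x)\big).
\]
The infimum of the right-hand side over $r$ is $\delta(x)^2$, so Lemma \ref{lem} gives \eqref{bound}.

\medskip\noindent
\emph{A fixed level is eventually exceeded.} We have
\begin{equation}\label{rec}
F_{n+r}(y)\le\P(M_n\le y,\ X_{n+r}\le y)\le F_n(y)F(y)+\alpha(r).
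\end{equation}
Letting $n\to\infty$ and then $r\to\infty$, we see that the monotone limit $c=\lim_nF_n(y)$ satisfies $c\le cF(y)$. Hence
\begin{equation}\label{zero}
F_n(y)\to0\quad\text{whenever }F(y)<1 .
\end{equation}

\medskip\noindent
\emph{$G$ is a continuous distribution function.} By \eqref{delta}, $\psi$ is non-decreasing and concave, $\psi(u)\ge u$, and $\psi(0+)=\psi(0)=0$ because $\alpha(r)\to0$. Thus $\psi$ is continuous, and $\delta$ is continuous and non-increasing. Each $F_n$ is continuous, since $\P(M_n=x)\le n\P(X_1=x)=0$. It follows that every term in \eqref{G} is a continuous distribution function. In particular, $G$ is non-decreasing and $G(+\infty)=1$.

If $F(y)<1$, then $\delta(y)>0$, and by \eqref{zero} all but finitely many terms in \eqref{G} vanish on $(-\infty,y]$. Therefore $G(-\infty)=0$ and $G$ is continuous on the open half-line $\{F<1\}$. At the remaining points $F-\delta=1$, and continuity follows from $F-\delta\le G\le1$.

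\medskip\noindent
\emph{$G$ satisfies \eqref{phdf}.} Take $y$ with $F(y)<1$ and apply \eqref{bound}. For $x\ge y$ we get $|F_n(x)-G^n(x)|\le\delta(y)$. For $x\le y$ both $F_n(x)$ and $G^n(x)$ lie in $[0,F_n(y)+\delta(y)]$, by monotonicity. So
\begin{equation}\label{final}
\sup_{x\in\GR}\big|F_n(x)-G^n(x)\big|\le F_n(y)+\delta(y).
\end{equation}
The first term tends to $0$ by \eqref{zero}. The second is as small as we wish, since the continuous function $F$ takes values below $1$ arbitrarily close to $1$. \qed

\begin{remark}
Choose $y$ with $1-F(y)=u\in(0,1)$ and iterate \eqref{rec}. Then \eqref{final} yields, for all $n,r\ge1$,
\[
\sup_{x\in\GR}\big|F_n(x)-G^n(x)\big|\le(1-u)^{[n/r]}+\frac{\alpha(r)}{u}+\sqrt{\psi(u)} .
\]
Taking $r=[\sqrt n]$ and $u$ small shows that the convergence in \eqref{phdf} has a rate which depends on the mixing coefficients alone.
\end{remark}

\subsection{Proof of Theorem \ref{thm:crit}}\label{proof:crit}

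The implications (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (iv) are immediate.

\medskip\noindent
(ii) $\Rightarrow$ (iii). Let $G$ be regular and satisfy \eqref{phdf}. Put $v_n=\min\{x\,;\,G(x)\ge1-1/n\}$ for $n\ge2$, and $v_1=v_2$. Then $v_n<G_*$, $v_n\to G_*$ and $1-G(v_n)\le1/n\le1-G(v_n-)$. Regularity gives $n(1-G(v_n))\to1$, that is, $G^n(v_n)\to e^{-1}$.

Let $\eta_L=\sup_{k\ge L}\sup_x|F_k(x)-G^k(x)|$. For $k\le L$ both $F_k(v_n)$ and $G^k(v_n)$ lie in $[G^L(v_n)-\eta_L,1]$. Hence
\[
\varepsilon_n:=\sup_{k\ge1}\big|F_k(v_n)-G^k(v_n)\big|\le\eta_L+1-G^L(v_n).
\]
Letting $n\to\infty$ and then $L\to\infty$ gives $\varepsilon_n\to0$. So $F_n(v_n)\to e^{-1}$ and $\beta_n(\infty)\le3\varepsilon_n\to0$.

\medskip\noindent
(iv) $\Rightarrow$ (v). Fix $t>0$ and let $T=t+1$. Apply Lemma \ref{lem} to $a_k=F_k(v_n)$, $k\le Tn$, with $\delta^2=\beta_n(T)$. We obtain $g_n\in[0,1]$ with $\max_{k\le Tn}|F_k(v_n)-g_n^k|\to0$. Thus $g_n^n\to\gamma$, and
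\[
F_{[nt]}(v_n)=(g_n^n)^{[nt]/n}+o(1)\to\gamma^t .
\]
Note that the levels and $\gamma$ have not been changed.

\medskip\noindent
(v) $\Rightarrow$ (i) and the last assertion. The monotone $[0,1]$-valued functions $t\mapsto F_{[nt]}(v_n)$ converge on a dense set to $\gamma^t$, which decreases continuously from $1$ to $0$. The convergence is therefore uniform, and
\[
\rho_n:=\sup_{k\ge1}\big|F_k(v_n)-\gamma^{k/n}\big|\to0 .
\]
If $m\ge n$ and $v_m\le v_n$, then
\[
\gamma-\rho_m\le F_m(v_m)\le F_m(v_n)\le\gamma^{m/n}+\rho_n .
\]
It follows that $l(n)=\sup\{m\ge n\,;\,v_m\le v_n\}$ is finite for large $n$, and that $l(n)/n\to1$. For $m>l(n)$ we have $v_m>v_n\ge v_{l(n)}$, so $l(n)\in K$. In particular, $K$ is infinite.

The levels $v_k$ increase strictly along $K$, so some continuous distribution function satisfies \eqref{nodes}. As in \cite{DJL15}, one can take $\gamma^{f(x)}$, where $f(v_k)=1/k$ for $k\in K$, $f$ is linear between consecutive such levels, $f$ has slope $-1$ to the left of the first one, and $f(x)=0$ for $x\ge\sup_{k\in K}v_k$.

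Finally, let $G$ be any distribution function satisfying \eqref{nodes}. For $t>0$ and large $n$ put $k=l(\lceil n/t\rceil)$ and $x_n(t)=v_k$. Then $n/k\to t$, while
\[
G^n\big(x_n(t)\big)=\gamma^{n/k},\qquad\big|F_n\big(x_n(t)\big)-\gamma^{n/k}\big|\le\rho_k .
\]
Thus $G^n(x_n(t))$ and $F_n(x_n(t))$ both tend to $\gamma^t$. Given $L\ge2$, use this for the $L-1$ values of $t$ with $\gamma^t\in\{1/L,\ldots,(L-1)/L\}$. Since $F_n$ and $G^n$ are non-decreasing with values in $[0,1]$, we get $\limsup_n\sup_x|F_n(x)-G^n(x)|\le1/L$. As $L$ is arbitrary, \eqref{phdf} holds. \qed

\end{document}
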